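\documentclass[leqno,10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalheight=22 true cm, totalwidth=14 true cm]{geometry}

\newtheorem{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newtheorem{assumption}[thm]{Assumption}

\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\Z{{\mathbb Z}}
\def\N{{\mathbb N}}
\def\H{{\mathbb H}}
\def\cB{{\mathcal B}}
\def\cN{{\mathcal N}}
\def\cS{{\mathcal S}}
\def\la{\lambda}
\def\veps{\varepsilon}
\def\stars{\begin{center}$\ast\ast\ast$\end{center}}

\title{Elementary proofs in $q$-summation and confluence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give short proofs of the two main theorems of Di Vizio and Zhang on
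$q$-summation. For $q<1$, the convergence of a family of $q$-series to a
Borel sum is deduced from one a priori inequality and Montel's theorem.
No solution at infinity and no non resonance condition is needed. The
original statement fails in sectors where poles accumulate, and we prove
it in all other cases. For $q>1$, the comparison of four $q$-Borel sums
is reduced to summing a double series in two ways.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

Let $\hat f=\sum_{n\ge0}f_nx^{n+1}$ be a formal power series. Suppose that
its Borel transform $\phi=\sum_{n\ge 0} f_n\xi^n/n!$ converges, and
continues with polynomial growth along the half line of argument $d$. The
Borel sum of $\hat f$ in this direction is
$$
\cS^d\hat f(x)=\int_0^{e^{id}\infty}\phi(\xi)e^{-\xi/x}d\xi,
\qquad x\in V:=\{|\arg x-d|<\pi/2\}.
$$
Put $[n]_q=(1-q^n)/(1-q)$ and $[n]_q^!=[1]_q\cdots[n]_q$. Replacing $n!$ by
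$[n]_q^!$ gives the $q$-Borel transform
$\cB_q\hat f=\sum_{n\ge 0} f_n\xi^n/[n]_q^!$. The model is the deformed Euler
series $\sum_{n\ge 0}(-1)^n[n]_q^!x^{n+1}$, for which the transform is
$1/(1+\xi)$. This series converges for $q<1$, and the question is then to
find its limit as $q\to1$. It diverges for $q>1$, and the question is then
to compare its various sums. Di Vizio and Zhang \cite{DZ} devote one main
theorem to each question, for general classes of series. We prove both,
in two parts.

\stars

Let $q\in(0,1)$. Consider series $y(q,x)$ which tend coefficientwise to
$y(1,x)$, and whose transforms $\phi_q=\cB_qy(q,\cdot)$ solve a confluent
family of equations, fuchsian at $0$ and $\infty$ (Assumption
\ref{ass}). Each $y(q,\cdot)$ with $q$ close to $1$ is meromorphic on $\C$.
Let $\Sigma$ be the union of the open half lines issuing from $0$ through
the singular points in $\C^*$ of the limit equation.

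\begin{thmintro}\label{thm:A}
As $q\to1^-$:
\begin{enumerate}
\item[(i)] $y(q,x)$ tends to the Borel sum of $y(1,x)$ in the direction
$\arg x$, uniformly on the compacts of $\C^*\smallsetminus\Sigma$.
\item[(ii)] Let $d$ be any direction along which $\phi_1$ is holomorphic.
Then $y(q,\cdot)\to\cS^dy(1,\cdot)$ uniformly on the compacts of $V$ if
and only if the poles of $y(q,\cdot)$ eventually leave each compact of
$V$. This is always so when $V\cap\Sigma=\emptyset$.
\end{enumerate}
\end{thmintro}

In \cite[Thm.~2.6]{DZ} the convergence on $V$ is asserted with no condition
on the poles. In that form the statement is false, already for the Euler
series (Example \ref{ex}). Assertion (i) is the corrected theorem, and is
proved in \S\ref{subsec:proof}. Assertion (ii) shows that the correction
loses nothing: the original conclusion is obtained whenever it is true.
Its proof, in Appendix \ref{app}, is needed only for crossing $\Sigma$. Our
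hypotheses are weaker than those of \cite{DZ}, since we allow resonance and
assume nothing on Jordan forms.

\medskip
Now let $q>1$. The Laplace kernel may be built from the $q$-exponential or
from the Theta function, and it may be integrated on a half line or summed
on a spiral $\la q^\Z$. This gives four sums $\cS^d_q$, $S^d_q$,
$\cS^{[\la]}_q$, $S^{[\la]}_q$, recalled in \S\ref{subsec:sums}. The second
theorem is \cite[Thm.~4.14]{DZ}.

\begin{thmintro}\label{thm:B}
Let $\hat f$ be a generic $q$-Gevrey series. For every non singular spiral
$\la q^\Z$ and every non singular direction $d$, hence with finitely many
exceptions,
$$
S_q^{[\la]}\hat f=\cS_q^{[\la]}\hat f,\qquad
S_q^{d}\hat f=\cS_q^{d}\hat f
=\frac1{\ln q}\int_{e^{id}}^{qe^{id}}\cS_q^{[\la]}\hat f\,\frac{d\la}\la\,.
$$
\end{thmintro}

Our proof of these identities uses only a growth condition on the Borel
transform, and no equation (Theorem \ref{thm:sums}).

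\stars

We know of no proofs of these theorems other than those of \cite{DZ}. Here
is how ours differ, and what they borrow.

\begin{trivlist}
\item 1. For $q<1$, Di Vizio and Zhang expand $\phi_q$ in the canonical
solutions at infinity of Sauloy \cite{Sa}. They then use his confluence
theorem and the modular relation for the Theta function. We keep their
starting point, the discrete Laplace formula of Lemma \ref{lem:laplace}
(\cite[Cor.~2.4]{DZ}; this $q$-Laplace transform goes back to Hahn
\cite{Ha}). The rest is replaced by Proposition \ref{prop:bound}, which
treats $0$ and $\infty$ at once. It is a discrete version of the familiar
remark that $\xi\,d/d\xi$ has a small inverse on functions vanishing to high
order. Dreyfus proves a different confluence theorem, for $q>1$, in
\cite{Dr1}, and applies the results of \cite{DZ} in \cite{Dr2}.

\item 2. For $q>1$, the proof in \cite{DZ} passes through the Tschakaloff
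series, an identity of Ramanujan, the factorization of $q$-difference
operators and a decomposition theorem for a $q$-convolution product. We
replace these by the kernel identity \eqref{eq:kernel}. That the two Borel
transforms have the same growth is already in \cite[Prop.~4.5]{DZ}; see
\cite{IM} for a related property of $[n]_q^!$ in classical summability. The
formal computation behind the average over $\la$ is
\cite[Rem.~4.13]{DZ}. Meikle and Olde Daalhuis \cite{MO} treat a
complementary question: they compute the differences between $S_q^d$,
$S_q^{[\la]}$ and the sum with Gaussian kernel.
\end{trivlist}

\noindent
Statements of \cite{DZ} are quoted from its arXiv version, and none of them
is used in our proofs.

\medskip\noindent
{\bf Notation.} For $0<b<1$ let $(z;b)_n=\prod_{0\le j<n}(1-zb^j)$, where
$n\le\infty$. We shall use Euler's identities and Jacobi's triple product
\cite[\S\S1.3, 1.6]{GR}:
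\begin{gather}
\sum_{k\ge0}\frac{z^k}{(b;b)_k}=\frac1{(z;b)_\infty}\quad(|z|<1),\qquad
\sum_{k\ge0}\frac{b^{k(k-1)/2}z^k}{(b;b)_k}=(-z;b)_\infty,\label{eq:euler}\\
\theta_b(z):=\sum_{k\in\Z}b^{k(k-1)/2}z^k
=(b;b)_\infty(-z;b)_\infty(-b/z;b)_\infty .\label{eq:jacobi}
\end{gather}
The same positive weights serve in both parts. By the first identity in
\eqref{eq:euler}, with $z=b^{n+1}$,
\begin{equation}\label{eq:weights}
w_k(b):=b^k(b^{k+1};b)_\infty=\frac{(b;b)_\infty b^k}{(b;b)_k}
\quad\hbox{satisfy}\quad
\sum_{k\ge0}w_k(b)\,b^{kn}=(b;b)_n\quad(n\ge0).
\end{equation}

\section*{Part I. Confluence: the case $q<1$}
\addcontentsline{toc}{section}{Part I. Confluence: the case $q<1$}

We write $\sigma_qv(\xi)=v(q\xi)$, $\delta_q=(1-\sigma_q)/(1-q)$ and
$\delta_1=\xi\,d/d\xi$, so that $\delta_q\xi^n=[n]_q\xi^n$. We also put
$w_k=w_k(q)$ and $t_k=q^k/(1-q)$. Then \eqref{eq:weights} reads
$\sum_kw_kt_k^n=[n]_q^!$.

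\section{The convergent $q$-Laplace transform}

\begin{lemma}\label{lem:laplace}
Let $\phi$ be meromorphic on $\C$ and holomorphic at $0$. The series $y$ such
that $\cB_qy=\phi$ converges, and its meromorphic continuation to $\C$ is
\begin{equation}\label{eq:laplace}
y(x)=x\sum_{k\ge0}w_k\,\phi(t_kx).
\end{equation}
\end{lemma}

\begin{proof}
Since $t_k\to0$ and $\sum w_k=1$, the right hand side converges normally on
each compact, once finitely many terms are removed. For small $x$, expand
$\phi$ in its Taylor series and use $\sum_kw_kt_k^n=[n]_q^!$.
\end{proof}

\begin{example}\label{ex}
Take $\phi_q=\xi^2/(1+\xi)$ for all $q$, so that $y(q,x)$ is the $q$-Euler
series without its first two terms. We have
$(1+q\xi)\delta_q\phi_q=(1+q+q\xi)\phi_q$, and all the hypotheses of
\cite[Thm.~2.6]{DZ} hold with $d=3\pi/4$. By \eqref{eq:laplace},
$y(q,\cdot)$ has a pole at $-(1-q)q^{-k}$ for each $k\ge0$. These poles
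become dense in $\R^-$ as $q\to1$, while $-1\in V$. So there is no uniform
convergence on the compacts of $V$.

If we multiply $\phi_q$ by $1-q$, the poles remain although $\phi_1=0$.
Thus the half lines to be avoided cannot be read from $\phi_1$ alone.
\end{example}

\section{Confluence to the Borel sum}

\subsection{Main result}

For $q\in(\eta,1]$, let $y(q,x)\in x\C[[x]]$, and suppose that
$\phi_q=\cB_qy(q,\cdot)=\sum_n\phi_n(q)\xi^n$ is a convergent series
annihilated by an operator
$$
\cN_q=\sum_{i=0}^\mu A_i(q,\xi)\,\delta_q^i,\qquad \mu\ge1 .
$$

\begin{assumption}\label{ass}
There is an integer $D\ge0$ such that:
\begin{enumerate}
\item each $\phi_n(q)$ tends to $\phi_n(1)$ as $q\to1$;
\item each $A_i(q,\cdot)$ is a polynomial of degree at most $D$, whose
coefficients tend to those of $A_i(1,\cdot)$;
\item $A_\mu(1,0)\ne0$ and $\deg A_\mu(1,\cdot)=D$.
\end{enumerate}
\end{assumption}

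\begin{rmk}
This follows from the hypotheses of \cite[Thm.~2.6]{DZ}. There $\cN_1$ is
fuchsian at $0$ and $\infty$, and the Newton--Ramis polygon of $\cN_q$ does
not depend on $q$. Hence only powers of $\xi$ between the order and the
degree of $A_\mu(1,\cdot)$ occur in the $A_i(q,\cdot)$. It remains to divide
$\cN_q$ by the lowest of them.
\end{rmk}

Let $\Sigma$ be the union of the half lines $\R_{>0}\,z$, where
$A_\mu(1,z)=0$.

\begin{thm}\label{thm:conf}
Under Assumption \ref{ass}, uniformly on the compacts of
$\C^*\smallsetminus\Sigma$,
$$
\lim_{q\to1^-}y(q,x)=Y(x):=x\int_0^\infty\phi_1(tx)e^{-t}dt .
$$
If $e^{id}\notin\Sigma$, then $Y=\cS^dy(1,\cdot)$ on the component of
$V\smallsetminus\Sigma$ containing $e^{id}$. This component is $V$ itself
when $V\cap\Sigma=\emptyset$.
\end{thm}

\subsection{Applications}

The theorem applies when the $A_i$ do not depend on $q$, as in
\cite[Cor.~2.9]{DZ}. It applies to the $q$-Euler series, with
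$\cN_q=(1+q\xi)\delta_q+\xi$ and $\Sigma=\R_{<0}$. It also gives the
hypergeometric corollary of \cite{DZ} without the restriction
$a-b\notin\Z$.

\begin{cor}
For all $a,b\in\C$, uniformly on the compacts of
$\C\smallsetminus[0,\infty)$, and after meromorphic continuation of the
series,
$$
\sum_{n\ge0}\frac{(q^a;q)_n(q^b;q)_n}{(q;q)_n}\Big(\frac x{1-q}\Big)^n
\longrightarrow\int_0^\infty{}_2F_1(a,b;1;tx)e^{-t}dt\qquad(q\to1^-).
$$
\end{cor}

\begin{proof}
Multiply the series by $x$. Then
$\phi_n(q)=(q^a;q)_n(q^b;q)_n/(q;q)_n^2$, and we may take
$\cN_q=\delta_q^2-\xi(q^a\delta_q+[a]_q)(q^b\delta_q+[b]_q)$. Its leading
coefficient tends to $1-\xi$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:conf}}\label{subsec:proof}

Fix $q<1$ for the moment. Iterating the relation
$\delta_q^i=\sigma_q\delta_q^i+(1-q)\delta_q^{i+1}$, we get
\begin{equation}\label{eq:B}
\cN_q=B_\mu\,\delta_q^\mu+\sum_{j<\mu}B_j\,\sigma_q\delta_q^j,
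\qquad\hbox{where}\quad B_j=\sum_{i\le j}(1-q)^{j-i}A_i(q,\cdot).
\end{equation}

\begin{prop}\label{prop:bound}
Let $S\subset\C$ be star-shaped about $0$ and contain the disc
$|\xi|\le r$, with $r>0$. Let $N\ge1$ be an integer such that
\begin{equation}\label{eq:N}
B_\mu\ne0\quad\hbox{and}\quad 2\sum_{j<\mu}|B_j|\le N|B_\mu|
\qquad\hbox{at every point of $S$.}
\end{equation}
Then $\phi_q$ is meromorphic on $\C$, has no pole in $S$, and
$$
|\phi_q(\xi)|\le5N^\mu m\,\big(1+|\xi/r|^N\big)\quad\hbox{on $S$},
\qquad\hbox{where}\quad m=\sum_{n<N}|\phi_n(q)|r^n .
$$
\end{prop}

\begin{proof}
By \eqref{eq:B}, the equation expresses $B_\mu(\xi)\phi_q(\xi)$ as a linear
combination of $\phi_q(q\xi),\dots,\phi_q(q^\mu\xi)$ with polynomial
coefficients. So $\phi_q$ is meromorphic on $\C$, and its first pole on a
half line is a zero of $B_\mu$. Hence it has no pole in $S$.

Fix $\xi_0\in S\smallsetminus\{0\}$. For $v$ holomorphic near $[0,\xi_0]$ and
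divisible by $\xi^N$, let $\|v\|$ be the maximum of $|v(\xi)/\xi^N|$ on this
segment. From $v=\sigma_qv+(1-q)\delta_qv$ and $\|\sigma_qv\|\le q^N\|v\|$
we obtain
$$
[N]_q\|v\|\le\|\delta_qv\| .
$$
As $[N]_q\ge1$ and $[N]_q\ge Nq^N$, this gives $\|v\|\le\|\delta_qv\|$ and
$N\|\sigma_qv\|\le\|\delta_qv\|$. Therefore
$N\|\sigma_q\delta_q^jv\|\le\|\delta_q^\mu v\|$ for $j<\mu$. Put
$L=B_\mu^{-1}\cN_q$. By \eqref{eq:B} and \eqref{eq:N},
$\|\delta_q^\mu v\|\le\|Lv\|+\frac12\|\delta_q^\mu v\|$, whence
\begin{equation}\label{eq:apriori}
\|v\|\le2\|Lv\| .
\end{equation}

Take $v=\phi_q-P$, where $P=\sum_{n<N}\phi_n(q)\xi^n$, so that $Lv=-LP$. For
$n<N$ we have $[n]_q\le N$, so $|L\xi^n|\le2N^\mu|\xi|^n$ on $S$. It follows
that
$$
|Lv(\xi)/\xi^N|\le2N^\mu m\,r^{-N}
$$
at the points of $S$ with $|\xi|\ge r$. The maximum principle extends this
bound to $|\xi|\le r$. Now \eqref{eq:apriori} gives
$|v(\xi_0)|\le4N^\mu m|\xi_0/r|^N$, while
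$|P(\xi_0)|\le m(1+|\xi_0/r|^N)$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:conf}]
Let $K\subset\C^*\smallsetminus\Sigma$ be compact. Let $\Omega$ be the union
of a disc $|\xi|<r$ and of an open cone containing $K$, chosen so that
$A_\mu(1,\cdot)$ has no zero on $S=\overline\Omega$. Since this polynomial
has degree $D$, we have $|A_\mu(1,\xi)|\ge c(1+|\xi|)^D$ on $S$, with $c>0$.
Moreover $|B_j(\xi)-A_j(1,\xi)|\le o(1)(1+|\xi|)^D$ as $q\to1$. Hence
\eqref{eq:N} holds with a single $N$ for all $q$ close to $1$. The number
$m$ involves only $N$ coefficients, so it stays bounded. Thus
\begin{equation}\label{eq:growth}
|\phi_q(\xi)|\le C(1+|\xi|)^N\qquad\hbox{on $\Omega$,}
\end{equation}
with $C$ independent of $q$. By Montel's theorem the $\phi_q$ form a normal
family on the domain $\Omega$, and every limit as $q\to1$ has the Taylor
coefficients $\phi_n(1)$. So $\phi_1$ continues to $\Omega$, satisfies
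\eqref{eq:growth}, and is the locally uniform limit of $\phi_q$.

For $t\in(t_{k+1},t_k]$, $k\ge0$, put $\tau_q(t)=t_k$ and
$\kappa_q(t)=\prod_{j>k}(1-q^j)$. Since $t_k-t_{k+1}=q^k$, formula
\eqref{eq:laplace} is the integral of a step function:
$$
y(q,x)=x\int_0^{1/(1-q)}\phi_q\big(\tau_q(t)x\big)\,\kappa_q(t)\,dt .
$$
Here $t\le\tau_q(t)<t/q$. Also $\sum_{j>k}q^j=t_{k+1}\in[qt,t)$, and
$q^j<(1-q)t$ for $j>k$. The inequalities $e^{-s/(1-s)}\le1-s\le e^{-s}$, valid
for $0\le s<1$, then give
$$
\exp\Big(\frac{-t}{1-(1-q)t}\Big)\le\kappa_q(t)\le e^{-qt}
\qquad\Big(0<t<\frac1{1-q}\Big).
$$
Let $q\to1$ and $x\to x_0$ in $K$. The integrand tends to
$\phi_1(tx_0)e^{-t}$, and by \eqref{eq:growth} it is dominated by
$C'(1+t)^Ne^{-t/2}$. Hence $y(q,x)\to Y(x_0)$. As $K$ is compact and $Y$ is
continuous, this is uniform convergence on $K$.

Finally, suppose that $x$ and $e^{id}$ lie in the same component of
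$V\smallsetminus\Sigma$. Then $\phi_1$ is holomorphic, with polynomial
growth, on the sector between them. Cauchy's theorem turns the path of
integration from $\arg x$ to $d$.
\end{proof}

\setcounter{section}{0}
\renewcommand{\thesection}{\Alph{section}}
\section{Crossing the singular half lines}\label{app}

We keep Assumption \ref{ass}. The case $W=V$ of the next statement completes
the proof of Theorem \ref{thm:A}.

\begin{prop}
Suppose that $\phi_1$ is holomorphic on a domain containing
$[0,e^{id}\infty)$, and let $W\subset V$ be a domain meeting this half line.
Then $y(q,\cdot)\to\cS^dy(1,\cdot)$ uniformly on the compacts of $W$ if and
only if each compact of $W$ is free of poles of $y(q,\cdot)$ for $q$ close
to $1$.
\end{prop}

The argument is a normality criterion of Levinson type \cite{Do}. It rests
on the Hardy--Littlewood inequality for small powers of subharmonic
functions, whose short proof we borrow from Pavlovi\'c \cite{Pa}.

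\begin{proof}
Necessity is clear. For sufficiency we may assume $D\ge1$, since otherwise
$\Sigma$ is empty. Fix a closed disc $\Delta\subset W$. Below, $q$ is close
to $1$, and $C$, $c$ denote positive constants independent of $q$ and of
$x\in\Delta$.

Choose $r$ so that $A_\mu(1,\cdot)$ has no zero in $|\xi|\le2r$. The bound
\eqref{eq:growth} on this disc and Cauchy's inequalities give
$\sum_n|\phi_n(q)|r^n\le C$. Let $z_1,\dots,z_D$ be the zeros of $B_\mu$,
which depend on $q$ and satisfy $|z_l|>2r$. Put
$\veps(x)=\min_l|\sin\frac12\arg(x/z_l)|$. On the half line through $x$ we
have $|\xi-z_l|\ge(|\xi|+|z_l|)\veps(x)$, hence
$|B_\mu(\xi)|\ge c(1+|\xi|)^D\veps(x)^D$. If $\veps(x)>0$, Proposition
\ref{prop:bound} therefore applies to the union of this half line and the
disc $|\xi|\le r$, with some $N\le C\veps(x)^{-D}$. By \eqref{eq:laplace}
and $\sum_k w_kt_k^N=[N]_q^!\le N!$,
$$
|y(q,x)|\le CN^\mu\big(1+N!\,|x/r|^N\big).
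$$
So $u=\log^+|y(q,\cdot)|$ satisfies $u\le CN^2\le C\veps^{-2D}$ on $\Delta$.
With $s=1/(4D)$, the area integral $\int_\Delta u^s\le
C\int_\Delta\veps^{-1/2}$ is bounded independently of $q$.

By hypothesis $u$ is continuous and subharmonic near $\Delta$. Let $\rho$ be
the distance to $\partial\Delta$, and let $a\in\Delta$ maximize $\rho^2u^s$.
We may assume that this maximum is positive. On the disc of center $a$ and
radius $\rho(a)/2$ we have $u^s\le4u(a)^s$, hence
$u\le4^{1/s-1}u(a)^{1-s}u^s$. The mean value inequality on that disc yields
$$
\max_\Delta\rho^2u^s=\rho(a)^2u(a)^s\le\frac{4^{1/s}}\pi\int_\Delta u^s\le C .
$$
Thus the $y(q,\cdot)$ are locally bounded in $W$ as $q\to1$. By Theorem
\ref{thm:conf}, any limit is a holomorphic function on $W$ equal to $Y$
outside $\Sigma$. Since $\cN_1$ is fuchsian at $\infty$, the function
$\phi_1$ is holomorphic with polynomial growth on a thin sector around $d$.
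So $Y=\cS^dy(1,\cdot)$ at the points of $W\smallsetminus\Sigma$ in this
sector. The identity theorem shows that $\cS^dy(1,\cdot)$ is the only
possible limit, and Montel's theorem concludes.
\end{proof}

\setcounter{section}{2}
\renewcommand{\thesection}{\arabic{section}}

\section*{Part II. Comparison of sums: the case $q>1$}
\addcontentsline{toc}{section}{Part II. Comparison of sums: the case $q>1$}

In this part $q>1$ is fixed, $p=1/q$ and $w_k=w_k(p)$. We put
$E(z)=(-z;p)_\infty$, so that the $q$-exponential is $e_q(z)=E((1-p)z)$.
Recall that $E(qz)=(1+qz)E(z)$ and $\theta_p(qz)=qz\,\theta_p(z)$.

\section{The four $q$-Borel sums}

\subsection{Definitions and statement}\label{subsec:sums}

To $\hat f=\sum_{n\ge0}f_nx^{n+1}$ we attach the two series
$$
\phi(\xi)=B_q\hat f(\xi):=\sum_{n\ge0}\frac{f_n\,\xi^n}{q^{n(n-1)/2}},
\qquad
\chi(\xi)=\cB_q\hat f\Big(\frac\xi{1-p}\Big).
$$
Since $[n]_q^!=q^{n(n-1)/2}(p;p)_n/(1-p)^n$, their coefficients are related
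by
\begin{equation}\label{eq:coef}
\phi_n=(p;p)_n\,\chi_n .
\end{equation}
The sums of \cite[Def.~4.12]{DZ} are the following. We have written out the
Jackson integrals, and rescaled $\xi$ by $1-p$ in the last formula.
\begin{align*}
S_q^{[\la]}\hat f&=q\sum_{\xi\in\la q^\Z}
\frac{\xi\,\phi(\xi)}{\theta_p(q\xi/x)},&
\cS_q^{[\la]}\hat f&=q\sum_{\xi\in\la q^\Z}
\frac{\xi\,\chi(\xi)}{E(q\xi/x)},\\
S_q^{d}\hat f&=\frac q{\ln q}\int_0^{e^{id}\infty}
\frac{\phi(\xi)\,d\xi}{\theta_p(q\xi/x)},&
\cS_q^{d}\hat f&=\frac q{\ln q}\int_0^{e^{id}\infty}
\frac{\chi(\xi)\,d\xi}{E(q\xi/x)}.
\end{align*}

\begin{defn}
Let $\Lambda$ be a spiral $\la q^\Z$ or a half line $\R_{>0}\,e^{id}$. Let
$U$ be a domain containing $\Lambda\cup\{0\}$, with $pU\subset U$, and let
$A>0$. We denote by $\H_A(U,\Lambda)$ the space of holomorphic functions $u$
on $U$ such that $u(\xi)/E(A|\xi|)$ is bounded on $\Lambda$.
\end{defn}

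In view of the functional equation of $E$, such a bound for some $A$ is the
same as $q$-exponential growth of order $1$, that is,
$u(\xi)=O(|\xi|^Me_q(|\xi|))$ at infinity for some $M$.

\begin{thm}\label{thm:sums}
We have $\phi\in\H_A(U,\Lambda)$ if and only if $\chi\in\H_A(U,\Lambda)$.
Suppose that this holds, and let $0<|x|\le p/A$, $x\notin-\Lambda$.
\begin{enumerate}
\item If $\Lambda=\la q^\Z$, the two discrete sums converge absolutely and
$S_q^{[\la]}\hat f=\cS_q^{[\la]}\hat f$.
\item If $\Lambda=\R_{>0}\,e^{id}$, the two integrals converge absolutely and
$$
S_q^{d}\hat f=\cS_q^{d}\hat f
=\frac1{\ln q}\int_{e^{id}}^{qe^{id}}\cS_q^{[\la]}\hat f\,\frac{d\la}\la\,.
$$
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem \ref{thm:sums}}

By \eqref{eq:coef}, \eqref{eq:weights} and the second identity in
\eqref{eq:euler}, we have, coefficient by coefficient,
\begin{equation}\label{eq:mix}
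\phi(\xi)=\sum_{k\ge0}w_k\,\chi(p^k\xi),\qquad
\chi(\xi)=\sum_{k\ge0}\frac{(-1)^kp^{k(k+1)/2}}{(p;p)_\infty(p;p)_k}\,
\phi(p^k\xi).
\end{equation}
Both sequences of weights are absolutely summable, $U$ and $\Lambda$ are
stable under multiplication by $p$, and $E$ increases on $\R^+$. So both
operations preserve $\H_A(U,\Lambda)$. This proves the first assertion, and
shows that \eqref{eq:mix} holds on $U$.

Next, $\theta_p(q^kz)=q^{k(k+1)/2}z^k\theta_p(z)$. Together with
\eqref{eq:euler} and \eqref{eq:jacobi}, this gives for $z\notin-q^\Z$
\begin{equation}\label{eq:kernel}
\sum_{k\ge0}\frac{q^kw_k}{\theta_p(q^kz)}
=\frac{(p;p)_\infty}{\theta_p(z)}\sum_{k\ge0}
\frac{p^{k(k-1)/2}(p/z)^k}{(p;p)_k}
=\frac{(p;p)_\infty(-p/z;p)_\infty}{\theta_p(z)}=\frac1{E(z)} .
\end{equation}
For $\la\in\Lambda$, consider the double series
$$
q\sum_{\zeta\in\la q^\Z}\ \sum_{k\ge0}
\frac{q^k\zeta\,w_k\,\chi(\zeta)}{\theta_p(q^{k+1}\zeta/x)} .
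$$
Summing over $k$ with $\zeta$ fixed gives $\cS_q^{[\la]}\hat f$, by
\eqref{eq:kernel}. Summing over $k$ with $\xi=q^k\zeta$ fixed gives
$S_q^{[\la]}\hat f$, by \eqref{eq:mix}. So (1) follows once we know that the
double series converges absolutely.

The ratio $|\theta_p(z)|/\theta_p(|z|)$ is invariant under $z\mapsto qz$. It
therefore takes a single value $c(\la)>0$ on $(\la/x)q^\Z$. Now apply
\eqref{eq:kernel} at $z=q|\zeta/x|$. If
$|\chi(\zeta)|\le KE(A|\zeta|)$ on $\Lambda$, the sum of the moduli of the
terms is
\begin{equation}\label{eq:abs}
\frac q{c(\la)}\sum_{\zeta\in\la q^\Z}\frac{|\zeta\chi(\zeta)|}{E(q|\zeta/x|)}
\le\frac{qK}{c(\la)}\sum_{\zeta\in\la q^\Z}\frac{|\zeta|}{(1+A|\zeta|)^2}
<\infty .
\end{equation}
Here we used $q/|x|\ge q^2A$, and $E(q^2t)\ge(1+t)^2E(t)$ for $t\ge0$.

In case (2), $c(\la)$ is continuous and positive on $[e^{id},qe^{id}]$, so
the bound \eqref{eq:abs} is uniform on this segment. Cut the half line at
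the points $q^ne^{id}$, $n\in\Z$. Fubini's theorem then gives
$$
\int_0^{e^{id}\infty}F(\xi)\,d\xi
=\int_{e^{id}}^{qe^{id}}\sum_{\xi\in\la q^\Z}\xi F(\xi)\,\frac{d\la}\la
$$
for each of the two integrands $F$. Thus each continuous sum is the average
of the corresponding discrete sums, and these agree by (1). \qed

\subsection{Generic $q$-Gevrey series}

A series $\hat f\in x\C[[x]]$ is called \emph{generic $q$-Gevrey} if
$$
\sum_{j=0}^na_j(x)(x\sigma_q)^j\hat f=g,\qquad\hbox{with }
a_j\in\C\{x\},\ g\in x\C\{x\},\ a_0(0)a_n(0)\ne0 .
$$
To obtain Theorem \ref{thm:B} it remains to know that such a series is
summable. This is a theorem of Zhang \cite[Thm.~1.2.1]{Zh}, which
\cite{DZ} quotes. For completeness we include a proof. Write
$a_j=\sum_ka_{j,k}x^k$ and $P_k(\xi)=\sum_ja_{j,k}(q\xi)^j$, and let
$Z\subset\C^*$ be the set of zeros of $P_0$.

\begin{lemma}
The series $\phi=B_q\hat f$ converges and continues to
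$U=\C\smallsetminus q^\N Z$. If $\Lambda\cap Z=\emptyset$, then
$\phi\in\H_A(U,\Lambda)$ for some $A$.
\end{lemma}

\begin{proof}
On monomials one checks that $B_q(x\sigma_qh)=q\xi\,B_qh$ and
$B_q(x^kh)(\xi)=p^{k(k-1)/2}\xi^kB_qh(p^k\xi)$. So $\phi$ is the unique
formal solution of
$$
u=\frac{B_qg}{P_0}+Tu,\qquad
Tu(\xi)=-\sum_{k\ge1}p^{k(k-1)/2}\xi^k\,
\frac{P_k(p^k\xi)}{P_0(\xi)}\,u(p^k\xi).
$$
Let $U_\veps$ be the complement of the discs $|\xi-q^kz|\le\veps q^k$, for
$z\in Z$ and $k\ge0$. For small $\veps$ any two of these discs are disjoint
or concentric, and $U_\veps$ is a domain containing $0$, with
$pU_\veps\subset U_\veps$. On $U_\veps$ we have $|P_0(\xi)|\ge c(1+|\xi|)^n$,
hence $|P_k(p^k\xi)/P_0(\xi)|\le CR^k$ for some $C$ and $R$.

Consider the Banach space of holomorphic functions on $U_\veps$ with finite
norm $\sup|u(\xi)|/E(A|\xi|)$. For large $A$ it contains $B_qg/P_0$, by
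\eqref{eq:euler}. The product formula for $E$ gives
$p^{k(k-1)/2}t^kE(p^kt)\le E(t)$ for $t\ge0$, so that
$\|T\|\le C\sum_{k\ge1}(R/A)^k<1$ for large $A$. The equation thus has a
solution in this space, and its Taylor series is $\phi$. Finally the
$U_\veps$ exhaust $U$, and they contain $\Lambda$ for small $\veps$ if
$\Lambda\cap Z=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
In \cite{DZ}, a spiral is non singular if $\phi$ is holomorphic on it, with
$q$-exponential growth of order $1$ on a family of discs
$|\xi-\la q^k|<\veps q^k$, $k\ge0$. A direction is non singular if all the
spirals it contains are. In that case the growth is uniform along the half
line, by compactness of $[1,q]$. By the lemma, $\phi$ is single valued, its
set $Z'$ of singular points lies in $q^\N Z$, and only the finitely many
spirals and half lines meeting $Z$ can be singular. For any non singular
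$\Lambda$, Theorem \ref{thm:sums} applies with
$U=\C\smallsetminus q^\N Z'$.
\end{proof}

\end{document}
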